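\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{enumerate}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\lev}{lev}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\Test}{\textsc{Test}}
\newcommand{\Report}{\textsc{Report}}
\newcommand{\Search}{\textsc{Search}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Multiple-Pattern Matching in Linear Time\\and Constant Space per Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
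\maketitle

\begin{abstract}
We give a deterministic algorithm that finds the leftmost occurrences of $s$ read-only patterns of total length $m$ in a read-only text of length $n$ in $\Oh(n+m)$ time and $\Oh(s)$ words of space. The bounds hold for every $s$ and every integer alphabet of polynomial size. The fastest previous algorithm working in this space, due to Fischer, Gagie, Gawrychowski and Kociumaka, takes $\Oh(n\log n+m)$ time and is randomized. As an application, we derandomize their $2$-approximation of the LZ77 parse, which uses space proportional to the number of phrases.
\end{abstract}

\section{Introduction}

In multiple-pattern matching we are given a text of length $n$ and $s$ patterns of total length $m$, and we have to find the leftmost occurrence of each pattern or report that it has none. Two classical approaches lie at opposite extremes. The Aho--Corasick automaton~\cite{AC} needs $\Oh(n+m)$ transitions, but it occupies $\Theta(m)$ words, and its succinct versions~\cite{Bel} still grow with $m$. The single-pattern algorithms of Galil and Seiferas~\cite{GS} and of Crochemore and Perrin~\cite{CP} need only constant space, but running them once per pattern takes $\Oh(ns+m)$ time.

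Fischer, Gagie, Gawrychowski and Kociumaka~\cite[Thm.~12]{FGGK} showed that $\Oh(s)$ space suffices for $\Oh(n\log n+m)$ time. Their algorithm groups the patterns by length and slides a Karp--Rabin fingerprint~\cite{KR} over the text for each of the $\Oh(\log n)$ groups. It is randomized, either Monte Carlo or Las Vegas. We know of no later improvement of this bound. The streaming algorithms of Clifford et al.~\cite{CFPSS} and of Golan and Porat~\cite{GP} are also randomized, and they store logarithmically many words per pattern.

In this paper we remove both the logarithmic factor and the randomness. Our algorithm (Thm.~\ref{thm:main}) is deterministic, runs in $\Oh(n+m)$ time, and uses $\Oh(s)$ words. Thus its time is linear in the size of the input, which is optimal, and its space is linear in the size of the output. There is no additive polylogarithmic term in the space and no restriction on~$s$. As an application, we obtain a deterministic $2$-approximation of the LZ77 parse in $\Oh(n\log n)$ time and $\Oh(z)$ space, where $z$ is the number of phrases. We do not improve the extension in~\cite{FGGK} that finds the longest occurring prefix of each pattern, nor the $(1+\varepsilon)$-approximation built on it.

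The algorithm has two parts. First, we choose one \emph{anchor} in each pattern so that, in any word, two positions that look like anchors up to a large radius must be far apart. A single trie of size $\Oh(s)$ then serves all length scales. A pattern may fail to get a good anchor, and we compensate by storing more positions for it; the failures are rare enough that the total remains $\Oh(s)$. Second, we avoid reading the text once per scale. After matching a long fragment of a pattern, we search for shorter patterns inside it only if this fragment has not been met before. That work is charged to the patterns rather than to the text.

Several ingredients come from earlier work. Anchors are selected by the deterministic coin tossing of Cole and Vishkin~\cite{CV}, applied to labels obtained from greedy cuts like those in Je\.z's recompression~\cite{Jez}. The closest uses of these tools are the small-space partitioning sets of Birenzwige, Golan and Porat~\cite{BGP} and of Kosolobov and Sivukhin~\cite{KS}; see also the synchronizing sets of Kempa and Kociumaka~\cite{KK}. Those constructions parse the whole input and output a sample for one length scale. The deterministic one in~\cite{KS} takes $\Oh(n\log_b n)$ time in $\Oh(b)$ space for $b=\Omega(\log^2 n)$. We only examine the surroundings of one position per pattern. Ignoring repeated fragments, and matching the two sides of a split pattern in two tries, are familiar from Lempel--Ziv indexes~\cite{KU}. Our treatment of periodic patterns uses the observation from~\cite{FGGK} that a leftmost occurrence cannot be shifted left by its period.

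\paragraph{Structure of the paper.}
Sect.~\ref{sec:prelim} collects notation and tools. In Sect.~\ref{sec:anchors} we choose the anchors. Sect.~\ref{sec:similar} deals with patterns of similar lengths, and Sect.~\ref{sec:arbitrary} handles all lengths at once. Up to that point, finding a child in a trie is treated as a unit-cost operation. Sect.~\ref{sec:lookups} removes this assumption and completes the proof. The application to LZ77 is in Sect.~\ref{sec:lz}.

\paragraph{Model of computation.}
Let $N=n+m$. We use the standard word-RAM with multiplication and words of $\Omega(\log N)$ bits. Letters are integers bounded by $N^{\Oh(1)}$. The text $T$ and the non-empty patterns $P_1,\ldots,P_s$ are stored in read-only random-access memory, which does not count towards the space. Space is measured in words.

\section{Preliminaries}\label{sec:prelim}

Positions are numbered from $0$, and $X[a..b]$ and $X[a..b)$ denote fragments of a word $X$ with and without position $b$. We regard every word as extended in both directions by a letter $\#$ that does not occur in the input. Logarithms are binary.

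\subsection{Periods}

An integer $p\ge 1$ is a period of $X$ if $X[t]=X[t+p]$ for $0\le t<|X|-p$. The shortest period is denoted $\per(X)$. If $p=\per(X)\le |X|/2$, the \emph{root} of $X$ is the lexicographically least rotation of $X[0..p)$. The root is a Lyndon word, so none of its non-empty proper prefixes is also its suffix. Its consecutive occurrences in $X$ are exactly $p$ apart. By the periodicity lemma~\cite{FW}, every fragment of $X$ of length at least $2p$ has the same shortest period and the same root as $X$.

\begin{lemma}[\cite{CP,Duval,FGGK}]\label{lem:tools}
For a read-only word $X$, each of the following takes $\Oh(|X|)$ time and $\Oh(1)$ space:
\begin{enumerate}[(a)]
\item deciding whether $\per(X)\le |X|/2$ and, if so, finding $\per(X)$ and an occurrence of the root;
\item finding a \emph{critical} position $c$ of $X$, which means that for every $1\le q<\per(X)$ there is $t$ with $c-q\le t<c$ and $0\le t<|X|-q$ such that $X[t]\ne X[t+q]$.
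\end{enumerate}
\end{lemma}

\subsection{Tries}

All our tries are compacted, with edge labels stored as pointers to the input. The root, the branching nodes and the ends of the stored strings are \emph{explicit}. By~\cite[Lemma~3]{FGGK}, $b$ strings of total length $M$ over an alphabet of size $\sigma$ can be sorted deterministically in $\Oh(M+b+\sigma^{\varepsilon})$ time and $\Oh(b)$ space, for any constant $\varepsilon>0$. Hence their trie can be built in $\Oh(M+b+\sqrt N)$ time and $\Oh(b)$ space.

A \emph{lookup} finds the edge that leaves a given explicit node with a given first letter. Until Sect.~\ref{sec:lookups} we charge constant time per lookup, so following $\ell$ letters from the root takes $\Oh(\ell+1)$ time.

\subsection{Windows}

For $k\ge 0$, the \emph{$k$-window} at position $x$ of $X$ is the word $X[x-4\cdot 2^k..x+4\cdot 2^k]$. We store windows in tries by reading them from the middle outwards, in the order $X[x],X[x+1],X[x-1],X[x+2],\ldots$ We say that a window is \emph{central} in another if its reading is a prefix of the reading of the other. In particular, every window is central in itself.

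\begin{definition}
Let $\A$ be a set of windows, possibly of different lengths. The \emph{level} $\lev(x)$ of a position $x$ of a word is the largest $k$ such that the $k$-window at $x$ is central in a member of $\A$, or $-1$ if there is no such $k$. The set $\A$ is \emph{separated} if, in every word and for every $k\ge0$, distinct positions of level at least $k$ are at distance at least $2^k$.
\end{definition}

Whether $\lev(x)\ge k$ holds depends only on the $k$-window at $x$.

\begin{lemma}\label{lem:scan}
Given the trie of a separated set, an interval $I$ of positions of a word, and $k\ge0$, in $\Oh(|I|+2^k)$ time and $\Oh(1)$ extra space we can list the positions of $I$ of level at least $k$, and find a position of $I$ maximizing $\min(\lev(x),k)$. We call the latter the \emph{$k$-leader} of $I$.
\end{lemma}

\begin{proof}
Start at $x=\min I$. A walk in the trie gives $\ell=\min(\lev(x),k)$ in $\Oh(2^\ell)$ time. Advance $x$ by $\ceil{2^\ell}$ and repeat until $x$ leaves $I$. By separation, the skipped positions have level less than $\ell$, so none of them is needed. Each walk but the last is paid for by the advance within $I$.
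\end{proof}

\section{Choosing Anchors}\label{sec:anchors}

Patterns with fewer than $128$ letters are called \emph{short}, and we ignore them in this section. Every other pattern $P_j$ has a \emph{class} $K_j\ge0$, defined by $2^{K_j+7}\le |P_j|<2^{K_j+8}$.

\subsection{Centers}

The \emph{core} $Z_j$ is the fragment of $P_j$ left after removing $32\cdot 2^{K_j}$ letters from each end. Its length is at least $64\cdot 2^{K_j}$. We call $P_j$ \emph{repetitive} if $\per(Z_j)<2^{K_j}$. The \emph{height} of $P_j$ is
\[
h_j=\min\bigl(K_j,\floor{\log\per(Z_j)}\bigr),
\]
so $h_j<K_j$ exactly for the repetitive patterns.

\begin{fact}\label{fct:center}
In $\Oh(|P_j|)$ time and $\Oh(1)$ space we can find $h_j$ and a position $c_j$ of $P_j$ such that
\begin{enumerate}[(a)]
\item $P_j[c_j-q..c_j)\ne P_j[c_j..c_j+q)$ for all $1\le q<2^{h_j}$;
\item all positions within distance $16\cdot 2^{K_j}$ of $c_j$ lie in $P_j$, and they lie in $Z_j$ if $P_j$ is repetitive.
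\end{enumerate}
\end{fact}

\begin{proof}
We use Lemma~\ref{lem:tools} and the inequality $2^{h_j}\le\per(Z_j)$. If $P_j$ is not repetitive, take a critical position of $Z_j$. Otherwise, take the start of the first occurrence of the root of $Z_j$ that is preceded by at least $16\cdot 2^{K_j}$ letters of $Z_j$. Another occurrence of the root ends just before $c_j$, so equality in~(a) would make a proper prefix of the root equal to its suffix. Part~(b) holds by the choice of the margins.
\end{proof}

\subsection{Separated Anchors}

Ideally, we would find a position near each $c_j$ so that the $h_j$-windows at these positions form a separated set. We settle for smaller windows in a few patterns.

\begin{lemma}\label{lem:anchors}
In $\Oh(N)$ time and $\Oh(s)$ space we can compute for each pattern a position $a_j$, called its \emph{anchor}, and an integer $g_j$ with $0\le g_j\le h_j$, such that
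\begin{enumerate}[(a)]
\item $|a_j-c_j|\le 10\cdot 2^{h_j}$;
\item the set $\A$ consisting of the $g_j$-window of $P_j$ at $a_j$, for all $j$, is separated;
\item $\sum_j 2^{h_j-g_j}=\Oh(s)$ and $\sum_j 2^{h_j-g_j}\cdot 2^{h_j}=\Oh(m)$.
\end{enumerate}
\end{lemma}

We prove the lemma in the rest of this subsection. The construction runs in stages $k=0,1,\ldots$ Initially $a_j=c_j$, and all patterns enter stage $0$. Let $V_k$ be the set of $k$-windows at the current anchors of the patterns entering stage $k$. We maintain three invariants:
\begin{enumerate}[({I}1)]
\item $|a_j-c_j|\le (8(h_j-k)+10)\,2^k$ for every pattern entering stage $k$;
\item in every word, distinct positions whose $k$-windows belong to $V_k$ are at distance at least $2^k$;
\item if $k>0$, the $(k-1)$-window central in any member of $V_k$ belongs to $V_{k-1}$.
\end{enumerate}
They hold trivially for $k=0$. In stage $k$, a pattern either \emph{stops}, keeping its anchor and setting $g_j=k$, or moves its anchor and enters stage $k+1$. Patterns with $h_j=k$ always stop. For the others we write $i_j=h_j-k\ge1$.

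Since $(8i+10)2^{-i}\le 10$ for all integers $i\ge0$, invariant (I1) gives part~(a). It also shows that the windows in $V_k$ lie within their patterns. Invariants (I2) and (I3) imply that every $V_k$ is separated, and so is the final set $\A$. This gives part~(b).

Consider stage $k$. We build the trie of $V_k$ and number its leaves. A \emph{hit} in a word is a position whose $k$-window belongs to $V_k$. Hits can be listed, together with their leaves, by Lemma~\ref{lem:scan}. Two distinct hits are \emph{neighbors} if their distance is less than $2^{k+1}$. By (I2), a hit has at most one neighbor on each side.

\paragraph{Labels.}
For a pattern with $i_j\ge1$, let $x_j$ be the last hit in $P_j$ with $x_j\le c_j$ and let $y_j$ be the first hit with $y_j>c_j$. At least one of them exists, because $a_j$ is a hit. Suppose that both exist and are neighbors. Then their $k$-windows differ. Otherwise $q=y_j-x_j<2^{k+1}\le 2^{h_j}$ would be a period of the fragment covered by the two windows. This fragment contains $P_j[c_j-q..c_j+q)$, contradicting Fact~\ref{fct:center}(a). In this case $P_j$ contributes an \emph{edge} of weight $2^{-i_j}$ between the two windows. We obtain a loopless multigraph on $V_k$, whose total weight we denote by $W_k$.

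We give each vertex a binary label, one bit per round. In round $r=0,1,\ldots$, the edge of $P_j$ \emph{competes} if $r<4i_j$ and it was not cut in an earlier round. We choose bit $r$ of the labels so that the competing edges whose endpoints get different bits, which we call \emph{cut}, carry at least half of the competing weight. To do so, we visit the endpoints one by one and give each the bit that cuts at least half of the competing weight joining it to the vertices already visited. All other vertices get bit $0$. A round takes time linear in the number of competing edges. After the last round we append the number of each vertex to its label. The labels are now distinct and have $\Oh(\log N)$ bits.

If $P_j$ has an edge that is not cut in any of its $4i_j$ rounds, then $P_j$ \emph{fails} and stops. All other patterns with $i_j\ge1$ will enter the next stage.

\paragraph{Colors.}
We define the color $\chi(x)$ of a hit $x$ in an arbitrary word by the first applicable rule:
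\begin{itemize}
\item if $x$ has no right neighbor, then $\chi(x)=-2$;
\item if $x$ has no left neighbor, then $\chi(x)=-1$;
\item if $x$ and its right neighbor have the same $k$-window, then $\chi(x)=\infty$;
\item otherwise $\chi(x)=2t+b$, where $t\ge0$ is the first index at which the labels of these two windows differ, and $b$ is bit $t$ of the label of the window at $x$.
\end{itemize}
Neighbors $x<y$ cannot have the same finite color. Indeed, $\chi(x)\ne-2$ and $\chi(y)\ne-1$. If both colors were $2t+b$, then bit $t$ of the label at $y$ would be $1-b$ by the definition of $\chi(x)$, and $b$ by the definition of $\chi(y)$.

A hit is a \emph{local minimum} if its color is finite and smaller than the colors of its neighbors. Starting from a hit $x$ of finite color and repeatedly moving to a neighbor of smaller color, we reach a local minimum in at most $\chi(x)+2$ moves. Whether $x$ is a local minimum depends only on the hits at distance less than $4\cdot2^{k}$ from $x$ and on their $k$-windows. Hence it depends only on the $(k+1)$-window at $x$.

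\paragraph{Moving the anchors.}
The new anchor of $P_j$ is a local minimum reached in this way from the following starting point.
\begin{itemize}
\item If $P_j$ has an edge, we start from $x_j$, which is at distance less than $2^{k+1}$ from $c_j$. The edge was cut in a round $r\le 4i_j-1$, so $\chi(x_j)\le 8i_j-1$. We make at most $8i_j+1$ moves and end within distance $(8i_j+2)2^{k+1}$ of $c_j$.
\item If $P_j$ has no edge, we start from $x_j$ if $a_j\le c_j$, and from $y_j$ otherwise. This hit is no farther from $c_j$ than $a_j$. It lacks a neighbor on one side, so its color is negative and we make at most one move. We end within distance $(8i_j+10)2^k+2^{k+1}\le(8i_j+2)2^{k+1}$ of $c_j$.
\end{itemize}
As $8i_j+2=8(h_j-(k+1))+10$, invariant (I1) holds for $k+1$. The new anchors are hits, which gives (I3). Finally, any position of any word whose $(k+1)$-window belongs to $V_{k+1}$ is a local minimum in that word. Two local minima cannot be neighbors, which gives (I2).

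\paragraph{Counting failures.}
By induction on $r$, the edges that compete in round $r$ and are not cut in it weigh at most $2^{-r-1}W_k$. Thus the edges of the failing patterns with $i_j=i$ weigh at most $2^{-4i}W_k$, and there are at most $2^{-3i}W_k$ such patterns. Therefore
\[
\sum_{P_j\text{ fails in stage }k}4^{i_j}\;\le\;\sum_{i\ge1}2^{-i}W_k\;=\;W_k .
\]
A pattern failing in stage $k$ contributes $2^{i_j}\le4^{i_j}$ to the first sum in part~(c), and $4^{i_j}2^k$ to the second. Moreover,
\[
\sum_k W_k\le\sum_j\sum_{k<h_j}2^{k-h_j}\le s,
\qquad
\sum_k 2^kW_k\le\sum_j\sum_{k<h_j}2^{2k-h_j}\le\sum_j 2^{h_j}\le m .
\]
The patterns that never fail have $g_j=h_j$ and contribute at most $s$ and $m$, respectively. This proves part~(c).

\paragraph{Complexity.}
In stage $k$, a pattern adds $\Oh(2^k)$ to the time for building the trie. Finding the hits around $c_j$, competing in the rounds and moving the anchor take $\Oh(i_j2^k)$ time by (I1) and Lemma~\ref{lem:scan}. Over all stages, $P_j$ thus costs $\Oh(\sum_{k\le h_j}(h_j-k+1)2^k)=\Oh(|P_j|)$. Each of the $\Oh(\log N)$ stages adds $\Oh(\sqrt N)$ for its trie. The trie, the graph and the labels take $\Oh(s)$ space and are discarded when the stage ends. This completes the proof of Lemma~\ref{lem:anchors}.

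\subsection{Marks}

From now on, levels and leaders refer to $\A$, whose trie we keep. An occurrence of $P_j$ starting at position $t$ of $T$ is \emph{anchored} at $t+a_j$.

A \emph{mark} of $P_j$ is a position $y$ of $P_j$ with $|y-a_j|<2^{h_j+1}$ and $\lev(y)\ge g_j$. The anchor is a mark, and by separation $P_j$ has $\Oh(2^{h_j-g_j})$ marks. The $h_j$-window at a mark stays within distance $(10+2+4)2^{h_j}$ of $c_j$, so it lies within $P_j$. Let $\B$ be the set of all these windows, over all patterns and marks. Every member of $\A$ is central in a member of $\B$. By Lemma~\ref{lem:anchors}(c), there are $\Oh(s)$ marks and the members of $\B$ have total length $\Oh(m)$. Hence we can find the marks, using Lemma~\ref{lem:scan}, and build the trie of $\B$ in $\Oh(N)$ time and $\Oh(s)$ space.

\begin{fact}\label{fct:sync}
Suppose that an occurrence of $P_j$ is anchored in an interval $I$ of positions of $T$, where $|I|\le 2^{k+1}$ and $0\le k\le K_j$.
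\begin{enumerate}[(a)]
\item If $k\le g_j$, then the $k$-leader of $I$ has level at least $k$.
\item If $g_j\le k\le h_j$, then the $k$-leader of $I$ is aligned with a mark of $P_j$ in this occurrence.
\item If $k>h_j$, then the $k$-window at $\min I$ lies within the core of this occurrence, and its shortest period is $\per(Z_j)<2^k$.
\end{enumerate}
\end{fact}

\begin{proof}
The position at which the occurrence is anchored has level at least $g_j$. So the leader has level at least $\min(g_j,k)$, which proves~(a). In case~(b), the leader is at distance less than $2^{h_j+1}$ from that position, and its $g_j$-window lies within the occurrence. The aligned position of $P_j$ therefore has level at least $g_j$ too, and it is a mark. In case~(c), $P_j$ is repetitive and $\per(Z_j)<2^{h_j+1}\le 2^k$. The window stays within distance $10\cdot2^{h_j}+6\cdot 2^k\le16\cdot 2^{K_j}$ of the position aligned with $c_j$. By Fact~\ref{fct:center}(b) it lies within the core, and it is longer than $2\per(Z_j)$.
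\end{proof}

\section{Patterns of Similar Lengths}\label{sec:similar}

In this section we look for the patterns of one class in a given interval. We cut each pattern at a few positions and compute a few text positions that may be aligned with the cuts.

\subsection{Splits and Probes}

A \emph{split} is a pair $(j,d)$ that represents the factorization of $P_j$ into $P_j[0..d)$ and $P_j[d..|P_j|)$. We use the following splits.
\begin{itemize}
\item A short pattern has the single split $(j,0)$.
\item A non-repetitive pattern has a split $(j,d)$ for each of its marks $d$.
\item A repetitive pattern has a single split $(j,d)$. Let $P_j[f..f')$ be the maximal fragment that contains $Z_j$ and has period $\per(Z_j)$. If $f>0$, then $d=f$. If $f=0$ and $f'<|P_j|$, then $d=f'$. Otherwise, $d$ is the start of the first occurrence of the root of $Z_j$ in $P_j$.
\end{itemize}
A non-repetitive pattern has length $\Oh(2^{h_j})$. So by Lemma~\ref{lem:anchors}(c) there are $\Oh(s)$ splits, and their parts have total length $\Oh(m)$.

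A \emph{probe} $(y,\lambda)$, where $\lambda\ge1$, \emph{detects} every occurrence of a pattern $P_j$ with $|P_j|\le\lambda$ that starts at position $y-d$ of $T$ for some split $(j,d)$. It is allowed to detect other genuine occurrences as well. The control flow of our algorithm will not depend on what the probes detect, so their answers can be delayed.

\begin{lemma}\label{lem:probe}
After $\Oh(N)$-time preprocessing, a sequence of probes $(y_1,\lambda_1),(y_2,\lambda_2),\ldots$ can be processed in $\Oh(s+\sum_t\lambda_t)$ time and $\Oh(s)$ space. At the end we obtain the leftmost detected occurrence of each pattern.
\end{lemma}

\begin{proof}
We build a \emph{left} trie of the reversed left parts of the splits and a \emph{right} trie of their right parts. Each split has an explicit node in both. For a probe $(y,\lambda)$, we follow $T[y],T[y+1],\ldots$ in the right trie for at most $\lambda$ letters, and let $\beta$ be the last explicit node reached. We then follow $T[y-1],T[y-2],\ldots$ in the left trie for at most $\lambda$ letters. For every explicit node $\alpha$ reached, including the root, we put the triple $(\alpha,\beta,y)$ into a buffer. This triple \emph{matches} the splits whose left node is $\alpha$ and whose right node is $\beta$ or an ancestor of $\beta$. Every match is a genuine occurrence, and every occurrence that the probe must detect gives a match. It remains to find, for each split, the least $y$ in a matching triple.

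We empty the buffer whenever it holds $s$ triples, and once more at the end. To do so, we distribute the triples among their nodes $\beta$ and traverse the right trie depth-first. For each explicit node $\alpha$ of the left trie we keep a stack of the splits whose left node is $\alpha$ and whose right node is on the current root path. On entering $\beta$, we push the splits with right node $\beta$. Then each triple $(\alpha,\beta,y)$ matches exactly the splits on the stack of $\alpha$, and we offer $y$ to the top one, if any. On leaving $\beta$, we pop its splits. A popped split offers the least value it received in this traversal to the split beneath it. Thus every split learns its least $y$ in the buffer, and the traversal takes $\Oh(s)$ time.
\end{proof}

We find all short patterns by issuing the probe $(y,128)$ for every position $y$ of $T$. This takes $\Oh(N)$ time.

\subsection{Patterns of One Class}

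\begin{lemma}\label{lem:report}
There is a procedure $\Report(K,J)$ whose probes detect the leftmost occurrence in $T$ of every pattern of class $K$, provided that this occurrence is anchored in the interval $J$. It uses $\Oh(1)$ extra space and takes $\Oh(|J|+2^K)$ time, including the costs $\lambda$ of its probes.
\end{lemma}

\begin{proof}
We cut $J$ into $\ceil{|J|/2^K}$ intervals of length at most $2^K$ and spend $\Oh(2^K)$ time on each such interval $I$. All probes have $\lambda=2^{K+8}$. First we probe the $K$-leader of $I$. By Fact~\ref{fct:sync}(b), this detects every occurrence of a non-repetitive pattern of class $K$ anchored in $I$.

Next, we check whether the $K$-window at $i=\min I$ has shortest period $p<2^K$. If so, we extend it in both directions for as long as the period $p$ continues, but not beyond distance $2^{K+9}$ from $i$. Let $T[u..v)$ be the result, and let $r$ be the start of the first occurrence of its root in it. We probe $u$, $v$, $r$ and $r+p$.

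Suppose that the leftmost occurrence of a repetitive pattern $P_j$ of class $K$ starts at $t$ and is anchored in $I$. By Fact~\ref{fct:sync}(c), the window lies within the core of this occurrence and $p=\per(Z_j)$. The occurrence and the $p$ positions before it are all at distance less than $2^{K+9}$ from $i$. Consider the split $(j,d)$ and the fragment $P_j[f..f')$ defining it. If $f>0$, then the extension stops at $u=t+f=t+d$. If $f=0$ and $f'<|P_j|$, then it stops at $v=t+f'=t+d$. Otherwise $P_j$ has period $p$ and its occurrence lies within $T[u..v)$. We have $t<u+p$, for otherwise $P_j$ would also occur at $t-p$. Since $d<p$, the root occurs at $t+d\in[u,u+2p)$, and so $t+d\in\{r,r+p\}$. In each case $t+d$ is probed.
\end{proof}

\section{Patterns of Arbitrary Lengths}\label{sec:arbitrary}

Calling $\Report$ on the whole text for every class would cost $\Oh(n)$ per class. We now give a test that allows us to omit most of these calls.

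\subsection{Testing an Interval}

For a non-empty interval $I$ with $|I|\le 2^{k+1}$, the procedure $\Test(k,I)$ works as follows.
\begin{enumerate}
\item If the $k$-window of $T$ at $\min I$ has a period less than $2^k$, it answers \emph{periodic}.
\item Otherwise, it checks whether the $k$-window at the $k$-leader of $I$ is central in a member of $\B$. If so, it returns the \emph{witness} $(B,k)$, where $B$ is one such member.
\item Otherwise, it \emph{fails}.
\end{enumerate}
With one member of $\B$ stored at each explicit node of its trie, the test takes $\Oh(2^k)$ time by Lemmas~\ref{lem:tools} and~\ref{lem:scan}. A witness determines the $k$-window at the leader.

\begin{lemma}\label{lem:test}
The test has the following properties.
\begin{enumerate}[(a)]
\item If an occurrence of a pattern of class at least $k$ is anchored in $I$, then $\Test(k,I)$ does not fail.
\item Suppose that $\Test(k,I)$ answers periodic, or that it returns the same witness as $\Test(k,I')$ for an interval $I'$ lying entirely to the left of $I$. Then no leftmost occurrence of a pattern of length at most $2^k$ is anchored in $I$.
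\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $P_j$ be the pattern and apply Fact~\ref{fct:sync}. If $k\le g_j$, the $k$-window at the leader is central in a member of $\A$, and hence in a member of $\B$. If $g_j\le k\le h_j$, it is central in the $h_j$-window at a mark of $P_j$, which belongs to $\B$. If $k>h_j$, the test answers periodic.

For (b), an occurrence of length at most $2^k$ anchored in $I$ stays within distance $3\cdot2^k$ of every position of $I$. So it lies within the $k$-window at any position of $I$, with a margin of at least $2^k$ on both sides. If the test answers periodic, shifting the occurrence left by the period of the window gives an earlier occurrence. In the other case, the window at the leader of $I$ also appears at the leader of $I'$, and this again gives an earlier occurrence.
\end{proof}

\subsection{Scanning the Text}

Algorithm~\ref{alg:search} cuts an interval into \emph{blocks}, making each as long as the tests allow. The value $k$ in line~\ref{ln:k} is the \emph{order} of the block $I_k$. We compute it by testing $k'=0,1,\ldots$ in turn. The intervals in line~\ref{ln:I} satisfy $I_k\subseteq I_{k+1}$ and $|I_k|\le2^{k+1}$. Moreover, $|I_k|>2^k$ unless $I_k$ reaches the end $e$.

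Each witness has a flag, which is initially clear. The flags of the witnesses $(B,k)$ with a common $B$ fit in $\Oh(1)$ words. Let $\kappa^*$ be the largest class of a pattern, and let $n'=\Oh(N)$ be the least multiple of $2^{\kappa^*}$ that is at least $n$. We call $\Search([0,n'),\kappa^*)$.

\DontPrintSemicolon
\begin{algorithm}[t]
\While{$i<e$}{
  write $I_k$ for $\bigl[\,i,\ \min\bigl(e,(\floor{i/2^k}+2)2^k\bigr)\bigr)$\label{ln:I}\;
  \eIf{$\Test(0,I_0)$ fails}{
    $i:=i+1$\;
  }{
    $k:={}$the largest $k\le\kappa$ such that $\Test(k',I_{k'})$ fails for no $k'\le k$\label{ln:k}\;
    \lFor{$K=\max(0,k-7)$ \KwSty{to} $k$}{$\Report(K,I_k)$\label{ln:report}}
    \If{$k\ge 8$ and $\Test(k,I_k)$ returned a witness whose flag is clear\label{ln:if}}{
      set the flag and call $\Search(I_k,k-8)$\label{ln:rec}\;
    }
    $i:=1+\max I_k$\;
  }
}
\caption{$\Search([i,e),\kappa)$.}\label{alg:search}
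\end{algorithm}

\begin{lemma}\label{lem:correct}
A call $\Search(J,\kappa)$ detects the leftmost occurrence of every pattern of class at most $\kappa$, provided that this occurrence is anchored in $J$.
\end{lemma}

\begin{proof}
Blocks of the same order are disjoint and are handled from left to right. So a flag found set in line~\ref{ln:if} was set by a block of the same order lying entirely to the left of the current one.

We use induction on $\kappa$. Let the leftmost occurrence of $P_j$, where $K_j\le\kappa$, be anchored at $x\in J$. By Lemma~\ref{lem:test}(a), the test of order $0$ cannot fail when $i=x$. Hence $x$ belongs to some block $I_k$ of this call. Either $k=\kappa$, or $\Test(k+1,I_{k+1})$ fails although $x\in I_{k+1}$. In both cases $K_j\le k$.

If $K_j\ge k-7$, the occurrence is detected in line~\ref{ln:report}, by Lemma~\ref{lem:report}. Otherwise $k\ge8$ and $|P_j|<2^{K_j+8}\le2^k$. By Lemma~\ref{lem:test}(b), the test did not answer periodic and the flag of its witness is clear. So line~\ref{ln:rec} is executed, and the recursive call detects the occurrence because $K_j\le k-8$.
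\end{proof}

\begin{lemma}\label{lem:time}
The call $\Search([0,n'),\kappa^*)$ takes $\Oh(N)$ time and $\Oh(s)$ space.
\end{lemma}

\begin{proof}
Apart from recursion, a block of order $k$ costs $\Oh(2^k)$ time, since the costs of its tests form a geometric series and it makes at most eight calls to $\Report$. Unless it is the last block of its call, it advances $i$ by more than $2^k$. Thus $\Search(J,\kappa)$ takes $\Oh(|J|+2^\kappa)$ time apart from recursion. This is $\Oh(N)$ for the initial call and $\Oh(2^k)$ for a call made in line~\ref{ln:rec}. Each witness $(B,k)$ causes at most one call. The sum of $2^k$ over the witnesses with a common $B$ is $\Oh(|B|)$, so all recursive calls take $\Oh(\sum_{B\in\B}|B|)=\Oh(m)$ time.

For the space, only the recursion stack needs attention, as its depth may exceed $s$. When a recursive call returns, the caller resumes at the current position $i$, and it needs only its own values $\kappa$ and $e$. Consider an unfinished call made for a block of order $k$. Its parameter $\kappa$ equals $k-8$. Its end $e$ is a multiple of $2^k$, by line~\ref{ln:I} and induction, starting from the choice of $n'$. The current position satisfies $e-2^{k+1}\le i\le e$. Hence $e$ can be recovered from $i$, $k$ and $(e/2^k)\bmod4$. The orders on the stack are distinct, so three bits per order describe the whole stack. It therefore fits in $\Oh(1)$ words and is maintained with bit operations.
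\end{proof}

\section{Implementing Lookups}\label{sec:lookups}

So far we have solved the problem in $\Oh(N)$ time and $\Oh(s)$ space with unit-cost lookups. The algorithm builds $\Oh(\log N)$ static tries with $\Oh(s)$ edges each, and it keeps $\Oh(1)$ of them at a time. A lookup searches for a pair (node, letter), which we encode as an integer \emph{key} bounded by $N^{\Oh(1)}$. Let $\Lambda=\ceil{\log^2N}$. We keep the values of $N$ and $\Lambda$ when we run the algorithm on a subset of the patterns.

\subsection{Few Patterns}\label{sec:few}

Suppose that $s\le N/\Lambda$. Ru\v{z}i\'c~\cite{Ruzic} gives a deterministic linear-space dictionary with constant query time that can be built for $b$ keys in $\Oh(b\log b)$ time. We build one for each trie, which takes $\Oh(s\log s\log N)=\Oh(N)$ time in total.

\subsection{Many Patterns}\label{sec:many}

Now suppose that $s>N/\Lambda$ and that all patterns are shorter than $\Lambda$. The dictionaries may take too long to build, so we answer lookups in batches.

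\begin{fact}\label{fct:batch}
After preprocessing a trie with $b=\Oh(s)$ edges in $\Oh(b+\sqrt N)$ time, we can answer any batch of $q=\Oh(s)$ lookups in $\Oh(q+N/\Lambda^3)$ time and $\Oh(s)$ space.
\end{fact}

\begin{proof}
We radix sort the keys in base $\ceil{\sqrt N}=\Oh(s)$ and divide them into buckets of $\Lambda^3$ consecutive keys. Each bucket is stored in the structure of P\u{a}tra\c{s}cu and Thorup~\cite{PT}. This structure is deterministic, takes linear space, and supports insertions and searches in constant time for sets of size polynomial in the word length. Given a batch, we radix sort it and merge it with the sorted list of the first keys of the buckets. Each lookup is then finished within its bucket in constant time.
\end{proof}

A \emph{task} is a computation with $\Oh(1)$ words of private memory that runs for $\Oh(\Lambda)$ steps and may append results to shared lists, such as the buffer of Lemma~\ref{lem:probe}. A \emph{group} consists of $\Oh(s)$ tasks, none of which depends on the results of another. To run a group, we advance every unfinished task to its next lookup, answer these lookups by Fact~\ref{fct:batch}, and repeat. There are $\Oh(\Lambda)$ repetitions, so the time is proportional to the total number of steps plus $N/\Lambda^2$. It therefore suffices to arrange all lookups of the algorithm into $\Oh(\Lambda^2)$ groups.

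\paragraph{Preprocessing.}
Each stage of Lemma~\ref{lem:anchors} consists of two groups with one task per pattern. The first finds the edges and the second moves the anchors. One more group finds the marks. Building the tries and computing the labels need no lookups.

\paragraph{Scanning.}
We divide $T$ into $\Oh(\Lambda)$ segments of length at most $s$ and handle them from left to right, keeping the flags throughout. In each segment, one group issues the probes for the short patterns. We then cut the segment into intervals $J$ of length $\Lambda$, the last possibly shorter, and run the calls $\Search(J,\kappa^*)$ as one group. These calls do not execute lines~\ref{ln:if}--\ref{ln:rec}. Instead, they record each block of order at least $8$ that has a witness as \emph{pending}. Since $2^{\kappa^*}<\Lambda$, each call is a task.

Next, for $k=\kappa^*,\kappa^*-1,\ldots,8$, we remove the pending blocks of order $k$, radix sort them by position, and examine them from left to right. Whenever the flag of the witness of a block $I$ is clear, we set it and create the task $\Search(I,k-8)$, modified in the same way. The tasks created for this value of $k$ are run as one group.

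These tasks produce only blocks of order at most $k-8$. Hence all blocks of order $k$ in the segment are known before the first of them is examined. As before, blocks of the same order are examined from left to right and each witness causes at most one call. The proof of Lemma~\ref{lem:correct} and the time analysis of Lemma~\ref{lem:time} thus still apply, and the initial calls cost $\Oh(n+\Lambda^2)$ in total. The pending blocks are disjoint and lie in one segment, so they occupy $\Oh(s)$ space. There are $\Oh(\log\Lambda)$ groups and sorts per segment, and hence $\Oh(\Lambda\log\Lambda)$ overall. The total time is $\Oh(N)$.

\subsection{Summary}

There are at most $N/\Lambda$ patterns of length at least $\Lambda$, and we handle them as in Sect.~\ref{sec:few}. The remaining patterns are handled in a second run: as in Sect.~\ref{sec:few} if there are at most $N/\Lambda$ of them, and as in Sect.~\ref{sec:many} otherwise. In both runs, the probes detect only genuine occurrences and they detect the leftmost occurrence of every pattern that has one. This proves the main theorem.

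\begin{theorem}\label{thm:main}
Let a text $T$ of length $n$ and patterns $P_1,\ldots,P_s$ of total length $m$ be given in read-only memory, over an integer alphabet of size $(n+m)^{\Oh(1)}$. A deterministic algorithm finds the leftmost occurrence in $T$ of each pattern, or reports that it has none, in $\Oh(n+m)$ time and $\Oh(s)$ words of working space.
\end{theorem}

\section{Approximating LZ77 Deterministically}\label{sec:lz}

The LZ77 parse of $T$ greedily cuts $T$ into phrases, each of which is a new letter or a fragment that also occurs at an earlier position. Let $z$ be the number of its phrases. The algorithm of~\cite[Sect.~7.1]{FGGK} produces a factorization into at most $2z$ phrases of this kind. It makes $\Oh(\log n)$ calls to multiple-pattern matching, each asking for the leftmost occurrences in $T$ of $\Oh(z)$ fragments of total length $\Oh(n)$. Outside these calls it is deterministic and uses $\Oh(n\log n)$ time and $\Oh(z)$ space. Answering the calls with Thm.~\ref{thm:main} gives the following.

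\begin{corollary}
A read-only text of length $n$ whose LZ77 parse has $z$ phrases can be deterministically factorized into at most $2z$ phrases in $\Oh(n\log n)$ time and $\Oh(z)$ space.
\end{corollary}

\end{document}
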